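# Characterization of Cross varieties of monoids with abelian subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A variety is *Cross* if it is finitely based, is finitely generated, and has finitely many subvarieties. Let $\mathbf V$ be a variety of monoids with abelian subgroups that is not completely regular. It is shown that $\mathbf V$ is Cross if and only if it excludes the variety of commutative monoids, the 22 almost Cross varieties of aperiodic monoids, and the members of nine explicit infinite series and their duals. All members of these series are almost Cross, and seven of the series consist of finitely generated limit varieties.

## 1. Introduction

A variety of algebras is *small* if it has finitely many subvarieties, and *Cross* if it is also finitely based and finitely generated. Every finite group generates a Cross variety [14], but a finite monoid need not. Minimal non-Cross varieties are called *almost Cross*. By Zorn's lemma, a variety is Cross exactly when it contains none of them.

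The first non-group example of an almost Cross variety of monoids was the variety $\mathbf{Com}$ of commutative monoids [9]. There are uncountably many almost Cross varieties of groups [12], so later work concentrated on *aperiodic* monoids, whose subgroups are trivial. Following Jackson's examples [10], complete lists were found for aperiodic monoids with central idempotents [13] and with commuting idempotents [2]. Gusev, Lee, and Zhang [4] showed that there are exactly 14 almost Cross varieties of $J$-trivial monoids. Gusev [3] then settled the whole aperiodic case, where the number is 22.

The objective of the present article is to replace trivial subgroups by arbitrary abelian subgroups. Theorem 5.1 characterizes all Cross varieties of such monoids, apart from the *completely regular* ones, which consist of unions of groups. No finite list suffices any longer, because a cyclic subgroup can count the occurrences of one variable between distinguished occurrences of others. The new examples include infinitely many finitely generated *limit* varieties, that is, minimal non-finitely based varieties. By comparison, 14 limit varieties of aperiodic monoids are listed in [7].

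The proof uses Gusev's theorem and the aperiodic results in Lemma 2.13. The method of stable sets of words follows O. B. Sapir [15, 16]. Section 2.4 builds on the treatment of the variety $\mathbf O$ in [4, 6], and Section 2.5 adapts the notion of depth from [5, 8]. The series $\mathbf X_1$, $\mathbf X_2$, and $\mathbf X_7$ are modelled on the aperiodic varieties $\mathbf P$ of [2], $\mathbf H$ of [4], and $\mathbf G$ of [3, 5].

Sufficient conditions for a variety to be Cross are established in Section 2. The new almost Cross varieties are presented in Sections 3 and 4, and the main theorem is proved in Section 5.

## 2. Preliminaries

### 2.1. Words and identities

For a word $u$ and a set $Y$ of variables, $u|_Y$ is obtained by deleting the variables outside $Y$. A variable is *simple* in $u$ if it occurs exactly once. The simple variables cut $u$ into possibly empty *blocks*. An identity $u\approx v$ is *directly deducible* from $u'\approx v'$ if $\{u,v\}=\{A\varphi(u')B,A\varphi(v')B\}$ for some words $A,B$ and substitution $\varphi$.

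A set $\mathcal L$ of words is *stable* for a variety $\mathbf V$ if no identity of $\mathbf V$ has exactly one side in $\mathcal L$. A word $u$ is an *isoterm* if $\{u\}$ is stable. Let $\langle\mathcal L\rangle$ be the variety generated by the syntactic monoid of $\mathcal L$. Then $\langle\mathcal L\rangle\subseteq\mathbf V$ if and only if $\mathcal L$ is stable for $\mathbf V$. Three varieties from [4] are
$$\mathbf Q=\langle x^*htx^*\rangle,\qquad \mathbf F_1=\langle xtx^*\rangle,\qquad \overleftarrow{\mathbf E}=\langle x^*t\rangle .$$
An identity holds in $\mathbf Q$ if and only if its sides have the same sequence of simple variables and corresponding blocks have the same content [4, Section 2.6].

Identities of a variety that is not completely regular preserve content and simple variables. If the variety is also noncommutative, then $xy$ is an isoterm, so the order of the simple variables is preserved too.

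### 2.2. Some basic properties of varieties

A variety $\mathbf V$ that excludes $\mathbf{Com}$ satisfies $x^{2n}\approx x^n$ for some $n\ge2$. This identity is assumed throughout Sections 2–4. Write $x^{[a]}$ for $x^k$, where $k\ge n$ and $k\equiv a\pmod n$, and put $x^\omega=x^{[0]}$. A word $u$ is *regular* if $u\approx u^{[1]}$ holds.

The subvariety of $\mathbf V$ defined by $\Sigma$ is denoted by $\mathbf V\Sigma$, and $\mathbf V^{\rm ap}=\mathbf V\{x^{n+1}\approx x^n\}$ is the largest aperiodic subvariety. Subvarieties of Cross varieties are Cross.

For a fixed number $N$, the *short consequences* of an identity $\sigma$ over $\mathbf W$ are the identities of $\mathbf W\{\sigma\}$ in at most $N$ variables.

**Lemma 2.1.** *Let $\mathbf V$ be finitely based and locally finite. Suppose that, for some $N$, each subvariety $\mathbf W$ satisfies every identity whose short consequences over $\mathbf W$ it satisfies. Then $\mathbf V$ is Cross.*

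*Proof.* Given $\mathbf X\subseteq\mathbf V$, let $\mathbf W$ be defined within $\mathbf V$ by the identities of $\mathbf X$ in $N$ variables. The hypothesis gives $\mathbf W=\mathbf X$. Hence $\mathbf V$ is small, and so finitely generated [11, Lemma 2.1]. ∎

Deleting variables and multiplying by powers of $z$ gives the following.

**Lemma 2.2.** *If the numbers of occurrences of $z$ in $u$ and $v$ differ by $b$, then $u\approx v$ implies $z^{[b]}\approx z^\omega$. If the numbers before a common simple variable $t$ differ by $b$, then it implies $z^{[b]}tz^\omega\approx z^\omega tz^{[b]}$.* ∎

The following identities are used repeatedly:
$$xhx\approx xhx^{[1]},\tag{2.1}$$
$$xhx\approx x^{[1]}hx,\tag{2.2}$$
$$x^\omega htx^\omega\approx x^\omega hx^\omega tx^\omega,\tag{2.3}$$
$$x^\omega h\approx x^\omega hx^\omega,\tag{2.4}$$
$$xhy^{[1]}x\approx xhx^\omega y^{[1]}x,\tag{2.5}$$
$$xhyxty\approx xhx^\omega yxty.\tag{2.6}$$

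**Lemma 2.3.** *Suppose that $\mathbf V$ is not completely regular. If it excludes $\mathbf Q$, then it satisfies (2.3). If it excludes $\overleftarrow{\mathbf E}$, then it satisfies (2.4). If it satisfies (2.1) and excludes $\mathbf F_1$, then it satisfies (2.2).*

*Proof.* The commutative case is clear. Otherwise an identity leaving $x^*htx^*$ gives $x^\omega htx^\omega\approx x^{[a]}hx^ctx^{[b]}$ with $c\ge1$, and applying this $n$ times gives (2.3). The second claim is proved in the same way.

An identity leaving $xtx^*$ gives $xtx^{[b]}\approx x^atx^{[c]}$ with $a\ne1$. If $a=0$, multiply on the left by $x$ and interchange the sides. Thus one may assume $a\ge2$. The right side now absorbs $x^\omega$ on the left, whence (2.2). ∎

**Lemma 2.4.** *Let $\mathbf V$ satisfy (2.1). Let $E,F$ be idempotent words with the same content, and let $A,B$ be words in their variables.*

(i) *$(EAE)^\omega\approx E$, and $AEB$ is regular.*

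(ii) *If some identity of $\mathbf V$ reverses the order of two first occurrences, then $FE\approx E$.*

*Proof.* (i) Suppose that $E$ equals a word with a factor $C$, and let $a$ be a variable of $E$. Then $E\approx E^4$ equals a word with two disjoint copies of some factor $aDC$. By (2.1), the second copy can be raised to the power $n+1$, which creates the factor $Ca$. By induction, $E$ equals a word with the factor $EAE$. So $EAE$ divides the identity element $E$ of a periodic monoid, and is a unit of it. Hence $(AEB)^{n+1}\approx A(EBAE)^nB\approx AEB$.

(ii) Substitution gives an identity $EA\approx FB$. Hence $FEA\approx EA$, and $A$ can be cancelled by (i). ∎

Let $\mathbf A_n$ be defined by $x^{2n}\approx x^n$, (2.1), and $ExEyE\approx EyExE$, where $E=(xy)^\omega$. By Lemma 2.4(i), the last identity says precisely that subgroups are abelian. For a finite set $Y$ of variables, put $e_Y=(\prod_{y\in Y}y^\omega)^\omega$, and write $e=(x^\omega y^\omega)^\omega$.

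### 2.3. The variety $\mathbf D$

Let $\mathbf D$ be defined by $xhxyty\approx xhyxty$ and $xhytxy\approx xhytyx$. In $\mathbf D$, a non-first occurrence commutes with any adjacent non-simple variable. Hence periodic subvarieties of $\mathbf D$ are locally finite.

**Proposition 2.5.** *If $\mathbf V\subseteq\mathbf D$ and $\mathbf V^{\rm ap}$ is Cross, then $\mathbf V$ is Cross.*

*Proof.* Finitely many identities of $\mathbf V$, together with $x^{n+1}\approx x^n$, define $\mathbf V^{\rm ap}$. After enlarging $\mathbf V$, one may therefore assume that it is finitely based. Choose $N\ge2$ so that every subvariety of $\mathbf V^{\rm ap}$ is defined by identities in $N$ variables.

Let $\mathbf W\subseteq\mathbf V$ satisfy the short consequences of $\sigma:u\approx v$. Extraneous variables can be deleted from a deduction, so $\mathbf W\{\sigma\}^{\rm ap}=\mathbf W^{\rm ap}$. Thus $v$ is obtained from $u$ by identities of $\mathbf W$ and steps $C^n\leftrightarrow C^{n+1}$.

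If $\mathbf W$ is commutative or completely regular, regard each word as one block. In every case, non-first occurrences can be moved to the end of their block. Write $u[g]$ for the result of appending to each block a product of powers $z^{[a]}$, and $u[g^0]$ for the same word with all these $a$ replaced by $0$. Appending is done by substitution and right multiplication, so it respects identities.

By induction along the deduction, $\mathbf W$ satisfies $u\approx u[g^0]$ and $v\approx u[g]$ for some $g$. Indeed, a further step $C^n\leftrightarrow C^{n+1}$ replaces $u[g]$ by some $u[gf]$ with $u[g]\approx u[gf^0]$. Appending the inverse powers of $g$ to the last identity gives $u\approx u[g^0f^0]$.

The identities that Lemma 2.2 derives from $u[g]\approx u[g^0]$ are short consequences of $\sigma$. They carry the surplus exponent of each variable from one appended power to the next, and cancel it at the last. So $\mathbf W$ satisfies $\sigma$, and Lemma 2.1 applies. ∎

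### 2.4. The varieties $\mathbf O_n$ and $\mathbf M_n$

Let $\mathbf O_n=\mathbf A_n\{(2.5),(2.6)\}$. Let $\mathbf M_n$ be the self-dual subvariety of $\mathbf A_n$ defined by (2.2) and
$$(x^{[1]}y^{[1]})^{[1]}\approx x^{[1]}y^{[1]},\qquad z^\omega x^{[1]}y^{[1]}z^\omega\approx z^\omega x^{[1]}z^\omega y^{[1]}z^\omega.\tag{2.7}$$

A variable of a block is *old* if it occurs in an earlier block, and *new* otherwise. In both varieties, $z^\omega$ can be inserted anywhere between two occurrences of $z$ in a block. In $\mathbf O_n$, this is done by propagating $z^\omega$ to the left one variable at a time and then removing the intermediate copies. In the same way, $\mathbf O_n$ allows $z^\omega$ to be inserted at the start of a block in which $z$ is old.

Fix a subvariety $\mathbf W$ of $\mathbf O_n$ or $\mathbf M_n$. If $\mathbf W$ violates (2.2), a new variable occurring once in its block is called *isolated*. For every other variable $x$ of a block, one can arrange that its occurrences there begin and end with two disjoint factors $x^\omega$, its *opening* and *closing*. Between them, $x$ is *open*. Openings, closings, and isolated occurrences are *markers*, and the factors between consecutive markers are *gaps*. The *count* of $z$ at a marker is the number, modulo $n$, of occurrences of $z$ before it in the block.

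**Lemma 2.6.** *Within a word, a block is determined modulo $\mathbf W$ by the order of its markers and the counts at them. In particular, $\mathbf W$ is locally finite.*

*Proof.* The variables in a gap are open. For two adjacent ones $x,y$, the word $e$ can be inserted before, between, and after them, so they commute. Their $n$th powers can be inserted or removed. ∎

Two words in this form are *matched* if they have the same sequence of simple variables and their corresponding blocks have the same content, isolated variables, and total counts. In the case of $\mathbf O_n$, the openings of old variables are also required to start each block, in a fixed order. In the case of $\mathbf M_n$, all openings in a block are required to precede all closings.

**Lemma 2.7.** *Suppose that $\mathbf W$ is noncommutative and satisfies the consequences of $u\approx v$ in three variables. Then $u$ and $v$ are equal in $\mathbf W$ to matched words.*

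*Proof.* The words have the same content. If $\mathbf W$ is completely regular, replace each $x$ by $x^{[1]}$, which leaves a single block. Otherwise $u$ and $v$ have the same sequence of simple variables. If (2.2) fails, then $xtx^*$ is stable by Lemma 2.3, and hence so is $tx^*$. So the isolated variables agree.

Suppose that $x$ occurs in the block of $v$ between $t$ and $t'$, but not in that of $u$. (A missing $t$ or $t'$ can be supplied by multiplication.) Deletion gives $x^att'x^b\approx x^{a'}tx^ct'x^{b'}$ in $\mathbf W$. The right side is unchanged by $t\mapsto tx^\omega$, hence so is the left. Since non-first occurrences can be raised to the power $[1]$, this identity inserts $x^\omega$ into the block of $u$.

Thus the contents of blocks can be made equal. Lemma 2.2 then equalizes their total counts from left to right. Finally, insert the old openings in the case of $\mathbf O_n$, and replace each block $B$ by $B^{[1]}$ in the case of $\mathbf M_n$. ∎

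Let $c_k=t_1x\,t_2y\,t_3x\cdots$ have $k$ alternating factors, with $c_0=1$, and let $c_\infty=t_1e$. For an integer $b$ and a word $Z$, define
$$\begin{aligned}
\alpha(k)&:\quad e\,c_k\approx ex^\omega c_k,\\
\beta(Z,k)&:\quad Fc_k\approx F^2c_k,\quad\text{where }F=Z^\omega x^\omega Z^{[1]}y^\omega Z^{[-1]},\\
\gamma(Z,k)&:\quad Z^\omega xZ^{[1]}yZ^\omega c_k\approx Z^{[1]}yZ^{[-1]}xZ^{[1]}c_k,\\
\rho(b,k)&:\quad ey^{[b]}x^\omega y^\omega c_k\approx ex^\omega y^{[b]}c_k,\\
\nu(b,k)&:\quad y^{[b]}xy^\omega c_k\approx y^\omega xy^{[b]}c_k.
\end{aligned}$$
The first three interchange, respectively, two closings, a closing and an opening, and two isolated variables. The last two move $y^b$ across a marker of $x$. Each implies the corresponding identity for every larger $k$. Further,
$$\gamma(1,k)\vdash\nu(1,k),\qquad\gamma(1,3)\vdash\nu(1,2),\qquad\gamma(z,k)\vdash\rho(1,1).\tag{2.8}$$
These follow by multiplication after the respective substitutions $y\mapsto y^{[1]}$; $(x,y,t_1)\mapsto(y^{[1]},x,y^{[-1]})$; and $(x,y,z)\mapsto(x^\omega,x^\omega,y)$.

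Let $x,y$ belong to a block $B$. The *pivot* is the first later block containing $x$. The *type* of $(x,y)$ is $\infty$ if some later block contains both variables. Otherwise it is the number of runs in the restriction to $\{x,y\}$ of the suffix starting with the pivot, and it is $0$ if there is no pivot. If the type is $k$, then an identity with right context $c_k$ can be applied in $B$. For $k=\infty$, this uses the fact that $e$ can be inserted in a later block containing $x$ and $y$.

**Lemma 2.8.** *Let $B,B'$ be corresponding blocks of matched words $u,v$, and let $(x,y)$ have type $k$.*

(i) *Let $Y$ consist of $x,y$ and some variables that do not occur in or after the pivot. Let $Y_1\subseteq Y$ include the members occurring before $B$. Let $Y_2\subseteq Y$ include those occurring after $B$ and before the pivot, if any. Then $u\approx v$ implies*
$$e_{Y_1}\,B|_Y\,e_{Y_2}c_k\approx e_{Y_1}\,B'|_Y\,e_{Y_2}c_k.$$

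(ii) *Suppose that $y$ is not isolated and its counts at a marker of $x$ differ by $b$. Then $u\approx v$ implies $\rho(b,k)$ if the marker is a closing, and $\nu(b,k)$ if it is isolated.*

*The dual statements, including (ii) for openings, hold in $\mathbf M_n$. They hold in $\mathbf O_n$ when $x$ is new.*

*Proof.* (i) Delete the non-simple variables outside $Y$. By multiplication and substitution for simple variables, the part before $B$ becomes $e_{Y_1}Ae_{Y_1}$. This is a group element determined by the total counts of $A$. It is therefore the same on both sides, and can be cancelled to $e_{Y_1}$.

The part before the pivot is treated likewise. So is the remaining suffix if $k=\infty$. If $k$ is finite, retain one simple variable before each run and absorb the surplus exponent into it.

(ii) Take $Y_2=\{y\}$, with $Y_1=\{x,y\}$ or $\{y\}$ respectively, and apply Lemma 2.6.

The variety $\mathbf M_n$ is self-dual. When $x$ is new, the dual argument has no pivot and uses only the symmetric Lemma 2.6. ∎

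Let $r_k$, $s_k$, and $\ell$ be the least positive $b$ for which $\mathbf W$ satisfies $\rho(b,k)$, $\nu(b,k)$, and the dual of $\rho(b,0)$, respectively. In each case the valid $b$ form a subgroup of $\mathbb Z$ containing $n$. Hence $r_2\mid r_1\mid n$ and $s_2\mid s_1\mid n$.

**Corollary 2.9.** *Suppose that $\mathbf Q\subseteq\mathbf W$. Let $x,y$ belong to the first block of a word, with $y$ repeated in it, and let $(x,y)$ have type $k$. Identities of $\mathbf W$ preserve the number of $y$'s in this block after the last $x$, modulo $r_k$. They preserve the number before the first $x$, modulo $s_k$ if $x$ is isolated and modulo $\ell$ otherwise.*

*Proof.* Matching the sides changes these numbers only by integers $b$ for which $y^{[b]}ty^\omega\approx y^\omega ty^{[b]}$ holds. Such $b$ are multiples of all three moduli. Now apply Lemma 2.8(ii). ∎

**Proposition 2.10.** *A variety $\mathbf V$ is Cross in each of the following cases, where $4\le m<\infty$.*

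(i) *$\mathbf V\subseteq\mathbf O_n$ satisfies (2.3). This includes every subvariety of $\mathbf O_n$ that excludes $\mathbf Q$.*

(ii) *$\mathbf V\subseteq\mathbf M_n$ satisfies $\alpha(m)$, $\rho(1,2)$, and their duals.*

(iii) *$\mathbf V\subseteq\mathbf O_n$ satisfies $\alpha(m)$, $\rho(1,2)$, $\beta(z,m)$, and one of the sets*
$$\{(2.2)\},\qquad\{\gamma(z,4)\},\qquad\{\gamma(z,m),\nu(1,2)\}.$$

*Proof.* The second sentence of (i) follows from Lemma 2.3, or from the insertion property in the completely regular case.

Apply Lemma 2.1 to the variety defined by the listed identities, with $N=n+m+3$. Let a subvariety $\mathbf W$ satisfy the short consequences of $u\approx v$. The commutative case is trivial, so assume that $u,v$ are matched.

Each identity derived from $u\approx v$ below has a context $c_k$, or its dual, and holds in $\mathbf W$ for the following reasons.

- If $k\le m$ or $k=\infty$, it is short.
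- In cases (ii) and (iii), it follows for $k>m$ from the hypotheses and (2.8).
- In case (i), $e$ can be inserted into $c_3$, so all $k\ge3$ give equivalent identities.

In case (i), inserting $x^\omega$ before $t_1$ also gives $\rho(1,1)$.

By Lemma 2.8(ii), the count of any open variable at any marker of $u$ can now be *adjusted* to its value in $v$, with no other change. So it suffices to make the orders of markers agree. Take adjacent markers of $u$, belonging to $x$ and $y$, that occur in the opposite order in $v$. Adjust all counts at both. The gap between them then has zero counts of $x$ and $y$, so these variables can be removed from it. In each of the following cases the two markers are interchanged, which reduces the number of inversions.

**Case 1: two closings.** Let $z$ have count $b$ in the gap. If $(x,z)$ or $(y,z)$ has type at least $2$, then $\rho(1,2)$ moves $z$ out of the gap. Otherwise all later $z$'s precede all later $x$'s and $y$'s.

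Identify $y$ with $x$ in $u\approx v$. The counts of $z$ at the resulting closing differ by $\pm b$. The argument of Lemma 2.8 gives $\rho(b,1)$ if $x$ or $y$ occurs later, and $\rho(b,0)$ otherwise. So $z^b$ can cross one of the two closings.

The gap can thus be emptied. Name the variables so that no later $y$ precedes the pivot. Lemma 2.8(i), with $Y_1=\{x,y\}$ and $Y_2=\varnothing$, then gives $\alpha(k)$.

**Case 2: two openings.** This is dual to Case 1, since in the case of $\mathbf O_n$ both variables are new.

The remaining cases arise only for $\mathbf O_n$.

**Case 3: the closing of $x$ and the opening of $y$.** Here $y$ is new. Move out of the gap every $z$ for which $(x,z)$ has type at least $2$. Classify the remaining variables by the residue $j$, their count at the opening minus their count at the closing. Choose one variable $z_j$ from each nonzero class, and put $Z=\prod z_j^j$.

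Apply Lemma 2.8(i) with $Y_1=\{x\}\cup\{z_j\}$ and $Y_2=\{y\}\cup\{z_j\}$, and substitute $x^\omega,y^\omega$ for $x,y$. After multiplication at both ends of the block, Lemma 2.6 turns the result into $\beta(Z,k)$. Substituting for each $z_j$ the product of its class gives the required interchange.

**Case 4: two isolated variables.** Name them so that no later $y$ precedes the pivot. Lemma 2.8(i) gives $\gamma(1,k)$. If $\nu(1,2)$ holds, argue as in Case 3, with $Y_1=Y_2=\{z_j\}$, to obtain and apply $\gamma(Z,k)$.

By (2.8), $\nu(1,2)$ does hold if $k\le3$. It also holds in case (i), where $\gamma(1,k)$ gives $\nu(1,\infty)$ and (2.3) inserts $y^\omega$ beside the $x$ of $c_2$. In the only remaining situation, $k\ge4$ and $\gamma(z,4)$ holds, so the interchange is immediate.

**Case 5: an isolated $x$ and the opening of $y$.** Two first occurrences are reversed. By Lemma 2.4, both sides of the dual of $\rho(1,0)$ absorb $e$ on the left, so that identity holds. Hence the gap can be emptied. Lemma 2.8(i) then gives $xy^\omega c_k\approx y^\omega xy^\omega c_k$, as required.

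**Case 6: an isolated $x$ and the closing of $y$.** Lemma 2.8(i) gives $y^\omega xc\approx y^\omega xy^\omega c$, where $c$ is some $c_k$, possibly with $x,y$ interchanged. If $y$ occurs later, then $\rho(1,1)$, which holds by (2.8) or (2.3), empties the gap, and the identity applies. Otherwise $c=t_1x$. Substitute $Z^{[-1]}y^\omega Z^{[1]}$ for $y$, where $Z$ represents the counts at $x$ minus those at the closing. The resulting identity performs the interchange. ∎

### 2.5. The variety $\mathbf R_n$

Let $\mathbf R_n=\mathbf A_n\{(2.4)\}$. The second occurrence of a variable $x$ is its *activation*, denoted by $\bar x$, and after it $x$ is *active*. By (2.1), the activation may be written as a factor $x^\omega$. Wherever $x$ is active, $x^\omega$ can be inserted, so active variables commute.

For $\mathbf R_n$, the *markers* are first occurrences and activations, and counts are taken from the start of the word. A word is determined by its sequence of markers and its counts at the markers and at the end. Thus $\mathbf R_n$ is locally finite. The *stretch* of a variable is the factor between its first occurrence and the next first occurrence, or the end of the word.

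Define the following contexts.

| $i$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $U_i$ | $xt$ | $zwxt$ | $xwzt$ | $zwxt$ | $xwzt$ | $xwyt$ | $xwyt$ |
| $H_i$ | $1$ | $1$ | $sw^\omega$ | $h^{[1]}w^\omega$ | $h^{[1]}w^\omega$ | $1$ | $h^{[1]}w^\omega$ |

Consider the identities
$$\begin{aligned}
\pi_i(b)&:\quad U_iz^{[b]}x^\omega H_i\approx U_iz^\omega x^\omega z^{[b]}H_i&&(0\le i\le4),\\
\pi_i(b)&:\quad U_iz^\omega x^\omega z^{[b]}y^\omega H_i\approx U_iz^{[b]}y^\omega z^{[-b]}x^\omega z^{[b]}H_i&&(i=5,6),\\
\delta_k&:\quad x_0\textstyle\prod_{i=1}^k(x_ix_{i-1}^\omega)\approx x_0^{[1]}\prod_{i=1}^k(x_ix_{i-1}^\omega).
\end{aligned}$$
Write $\pi_i=\pi_i(1)$. Then $\pi_1\vdash\pi_3$, $\pi_2\vdash\pi_4$, $\pi_5\vdash\pi_6$, and $\pi_0(b)\vdash\pi_i(b)$ for $i\le4$.

Fix $k$. A first occurrence $B_0=x$ is *deep* if it is followed by consecutive, possibly empty factors $B_1,\dots,B_k$ such that all variables of $B_{i-1}$ are active at the end of $B_i$. Then $\delta_k$ inserts $x^\omega$ directly after it. Hence every word can be made *saturated*, meaning that each deep first occurrence is directly followed by its activation. Deepness depends only on the order of first occurrences and the stretches in which activations lie.

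A *scheme* for $u$ is a factorization $u=A_0A_1\cdots A_L$ with *representatives* $a_1,\dots,a_L$ such that, for $i\ge1$:

- the first occurrence of $a_i$ lies in $A_i$;
- each variable of $A_i$ is active at the end of $A_i$ or is activated no later than $a_i$ (simple variables being activated at infinity);
- no representative is activated in $A_i$ before the first $a_i$.

For example, each $A_i$ with $i\ge1$ can be a first occurrence followed by its stretch; such a scheme is *fine*. Two additions are permitted.

- A *floating* variable has its first occurrence and activation in a single $A_i$, after the first $a_i$ if $i\ge1$.
- A *window* is a part of a stretch left between $A_j$ and $A_{j+1}$, where $a_j$ is still inactive at the end of that stretch.

**Lemma 2.11.** *Let a scheme for a saturated word have at most five protected factors, including those in which floating variables first occur and the one before the window. By merging unprotected factors, one obtains a scheme whose length is bounded in terms of $k$.*

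*Proof.* Consider unprotected $A_i,A_{i+1}$ with $i\ge1$. They can be merged with representative $a_i$ if $a_{i+1}$ is activated no later than $a_i$. Otherwise they can be merged with representative $a_{i+1}$, unless some $a_l$ with $l<i$ is activated in $A_i$.

Merge as long as possible. Then, with at most $r=11$ exceptions, every index $i$ has the following properties: $a_i$ is activated before $a_{i+1}$, and $A_i$ activates an earlier representative. So at most $r$ of $a_1,\dots,a_i$ are inactive at the end of $A_i$.

Within a run of non-exceptional indices, $a_i$ is therefore active at the end of $A_{i+r}$. If a run is longer than $(k+2)r$, its first $r+1$ representatives are deep, and so are activated in their own factors. These factors then activate $r+1$ representatives that precede the run, which is impossible. ∎

Schemes are used as follows. Let $Y$ consist of the representatives and floating variables, and write
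$$u|_Y=S_0a_1S_1\cdots a_LS_L,$$
with the first occurrences of the $a_i$ displayed. Let $\varphi$ send each floating variable to a word in variables active at the end of its factor. Put $\varphi(a_i)=h_iA_i$, where $h_i$ is chosen recursively to cancel the counts of $\varphi(S_{i-1})$. In the absence of a window, all variables of $\varphi(S_i)$ are active at the end of $A_i$. Hence
$$u\approx A_0\varphi(u|_Y)h_{L+1}.\tag{2.9}$$

Suppose that there is a window $W$, and that $\varphi(W|_Y)$ has the same activations and counts as $W$. Then (2.9) still holds after adding to the end of $\varphi(a_j)$ a word in active variables that cancels the image of the part of $S_j$ before the window. In this case $h_{j+1}$ cancels only the part after the window.

**Proposition 2.12.** *A subvariety of $\mathbf R_n\{\delta_k\}$ is Cross if it satisfies one of*
$$\text{(a) }\{\pi_1,\pi_5\},\qquad\text{(b) }\{\pi_3,\pi_4,\pi_5\},\qquad\text{(c) }\{\pi_1,\pi_2,\pi_6\}.$$

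*Proof.* Apply Lemma 2.1, with $N$ exceeding the bound of Lemma 2.11 by $n+3$. Let $\mathbf W$ satisfy the short consequences of $u\approx v$. Completely regular subvarieties of $\mathbf R_n$ are covered by the proof of Proposition 2.10(i), after enlarging $N$. So assume that $u,v$ have the same content and simple variables.

Keep both words saturated, and shorten every scheme by Lemma 2.11, protecting the factors of the variables under discussion. Then $u|_Y$ may be replaced by $v|_Y$ in (2.9).

**Step 1: the order of first occurrences.** If the orders differ, regular words commute. Indeed, $x^{[1]}y^{[1]}$ is regular, so by Lemma 2.4(ii) it absorbs $e$ on the left, which makes $x,y$ active.

Let $y$ be the variable of $v$ at the first place where the orders differ, and let $x$ immediately precede $y$ in the order of $u$. Use the fine scheme starting at $x$. If $x$ is inactive before $y$, then $\varphi(y)$ begins with $y$. Otherwise first move the other variables of the stretch of $x$ to the left of $x$, and take $\varphi(x)=x$ and $h_2=1$; the same conclusion holds.

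Since $v|_Y$ begins with $y$, replacement in (2.9) moves $y$ one place forward and preserves the order before it. Repetition makes the orders equal.

**Step 2: the stretches of activations.** Suppose that $x$ is active before the first $y$ in $v$ but not in $u$. Use the fine scheme starting at $x$. The substitution $y\mapsto x^\omega y$ fixes $v|_Y$ modulo $\mathbf W$, and hence fixes $u|_Y$. By (2.9), $x$ can be activated before $y$ in $u$ as well. Repeat this on both words. Activations only move to the left, so eventually they lie in corresponding stretches.

**Step 3: the counts at first occurrences.** Let $y$ be the earliest first occurrence at which the counts of some $z$ differ. Then $z$ is active there. Use the fine scheme starting at $y$, with $z$ floating and $\varphi(z)=z$. Replacement in (2.9) corrects this count. It preserves the other counts at $y$, all earlier counts, and the outcome of Steps 1 and 2. Repeat, and finally correct the total counts by Lemma 2.2.

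Now append a new simple variable to both words. Write $v|_Y=S_0'a_1S_1'\cdots$. For any scheme with a window after $A_j$ and any $i\ne j$, the words $\varphi(S_i)$ and $\varphi(S_i')$ consist of active variables and have the same counts. Hence *replacement in (2.9) changes only $\varphi(S_j)$, into $\varphi(S_j')$*.

Fix a stretch, and call a variable *late* if it is inactive at the end of this stretch. The schemes below are fine after the window, except that the remainder of the stretch is put at the start of $A_{j+1}$. Suppose that $x$ is activated in the stretch and no late variable lies between the first $x$ and $\bar x$. Then $x$ is deep, so $\bar x$ starts the stretch in both words and needs no attention.

**Step 4, in cases (b) and (c).** First, if $z$ is active before $\bar x$ in $u$, then its count at $\bar x$ can be adjusted to that in $v$. This follows from $\pi_3$ or $\pi_4$ if $z$ is active before the first $x$, or if some occurrence of $z$ before $\bar x$ is not separated from the first $x$ by a late variable. Here $h$ is replaced by the remainder of the stretch.

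Otherwise the prefix before $\bar x$ is
$$A_0\,z\,B\,x\,T_1T_2\qquad\text{or}\qquad A_0\,x\,B\,z\,T_1T_2,$$
where $T_1$ ends with $\bar z$. The factor $B$ contains a late variable, and so does $T_1$ in the first form. Take the displayed factors as the start of a scheme with window $\bar x$, with two modifications. If $T_1$ has no late variable, join $zT_1$ to $B$ and let $z$ float. If $T_2$ has none, join it to the preceding factor. The representatives of these factors, other than $x,z$, are late, and $\varphi$ fixes $x,z$. Replacement in (2.9) therefore makes exactly the required adjustment.

It remains to interchange adjacent activations $\bar x,\bar y$ that are reversed in $v$. Adjusting the count of $x$ removes $x$ from the factor $G$ between them. In case (b), $\pi_5$ now applies, possibly in reverse and with $z$ inverted.

In case (c), write the prefix before $\bar x$ as $A_0aBa'T$, where $\{a,a'\}=\{x,y\}$. If $B$ has no late variable, then $\pi_6$ applies. Otherwise both $B$ and $T$ contain late variables. By $\pi_1$ and $\pi_2$, a variable of $G$ can be moved across $\bar a'$ unless its first occurrence follows a simple variable of $T$. Remove from $G$ all variables that can be moved in this way.

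Use the factors $a,B,a',T$ and the window $\bar xG\bar y$, representing $T$ by its first simple variable if it has one. For each nonzero count in $G$, let one variable with that count float, and map it to the product of all such variables. Replacement in (2.9) interchanges $\bar x$ and $\bar y$.

Thus the orders of activations, and then all counts, can be made equal.

**Step 4, in case (a).** Call a variable *younger* than another if its first occurrence is later. If $\bar x$ immediately precedes $\bar y$ and $y$ is younger, then $\pi_1$ removes $x$ from between them and $\pi_5$ interchanges them. So the activations in every stretch of both words can be arranged from youngest to oldest.

Let $z$ be the youngest variable whose counts at $\bar x$ differ. If $z$ is older than $x$, apply $\pi_1$. Otherwise take $A_1=x$ and the window $\bar x$.

If no late variable lies between the first $z$ and $\bar x$, take everything between $A_1$ and the window as one factor, and let $z$ float with $\varphi(z)=z$.

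In the opposite case, let $A_j$ run from the last late variable before the window up to the window. Use fine factors between $A_1$ and $A_j$, putting the stretch of $x$ at the start of $A_2$. This is a scheme, because the remainder of the stretch after $\bar x$ activates only variables older than $x$. If $z$ is repeated in its own factor, append a power of $z$ to $\varphi(z)$ so that its count there is $1$, and compensate in the next $h_i$.

In both cases, replacement corrects the count of $z$ at $\bar x$ and otherwise changes only counts of older variables at $\bar x$. Repetition completes the proof. ∎

### 2.6. Varieties whose aperiodic part is Cross

Let $\mathcal M_1=x^+tyy^+x^+$, and let $\mathcal M_2$ consist of the words in $x^+tyA$, where $A$ ranges over words with content $\{x,y\}$.

**Lemma 2.13.** *Let $\mathbf U$ be a Cross variety satisfying $xhx\approx xhx^2$.*

(i) *If $\mathbf U$ satisfies $x^2h\approx x^2hx$, then it satisfies $xwytxyh^2w\approx xwytyxh^2w$ and some $\delta_k$.*

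(ii) *If $\mathbf F_1\vee\overleftarrow{\mathbf E}\subseteq\mathbf U$, then $\mathbf U$ satisfies $xhyxty\approx xhxyxty$ and $xhy^2x\approx xhxy^2x$.*

(iii) *If $xx^+yy^+$ and one of $\mathcal M_1,\mathcal M_2$ are stable for $\mathbf U$, then neither of the reversals of $\mathcal M_1,\mathcal M_2$ is stable.*

*Proof.* (i) These identities result from excluding $\mathbf G$ and $\mathbf F$; see [3, proof of Proposition 3.7] and [5]. The identity $\kappa_k$ there is $\delta_{k+1}$ here.

(ii) Excluding $\mathbf I$ and $\mathbf K$ gives the first identity and $xhy^2x\approx xhy(yx)^2$; see [1, Lemma 4.1] and [6, Lemma 4.3]. Together they give the second.

(iii) In the notation of [7], stability of the three sets implies containment of $\mathbb A_0^1$, $\overline{\mathbb A^1}$, and $\mathbb E^1\{\sigma_2\}$, respectively; see [15, Corollary 3.6 and Remark 4.4] and [7, Section 3]. The following joins and their duals are non-finitely based, by [17], [16], and [7], respectively:
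$$\mathbb A^1\vee\overline{\mathbb A^1},\qquad\mathbb A^1\vee\mathbb E^1\{\sigma_2\},\qquad\mathbb A_0^1\vee\mathbb E^1\{\sigma_2\}\vee\overline{\mathbb E^1\{\sigma_2\}}.$$
The claim follows. ∎

Let $\mathcal C_m=t_1x^+t_2y^+t_3x^+\cdots$ have $m$ factors. A set closed under applications of $x^{n+1}\approx x^n$ is stable for $\mathbf V$ if and only if it is stable for $\mathbf V^{\rm ap}$. This applies to every set in the next proof.

**Proposition 2.14.** *Suppose that $\mathbf V$ has abelian subgroups and is not completely regular, and that $\mathbf V^{\rm ap}$ is Cross. Up to duality, one of the following holds.*

(i) *$\mathbf V\subseteq\mathbf D$ or $\mathbf V\subseteq\mathbf O_n\{(2.3)\}$.*

(ii) *$\mathbf V\subseteq\mathbf R_n\{\delta_k\}$ for some $k$.*

(iii) *$\mathbf Q\subseteq\mathbf V\subseteq\mathbf O_n\{\alpha(m)\}$ for some finite $m$.*

(iv) *$\mathbf Q\subseteq\mathbf V\subseteq\mathbf M_n$, and $\alpha(m)$ and its dual hold for some finite $m$.*

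*Proof.* Suppose first that $xhx$ is an isoterm. Jackson's non-finitely based varieties [10] are excluded, so $xhxyty$ and one of $xhytxy$, $xyhxty$ are not isoterms; see [4, Section 4.3]. Deleting $x$ or $y$ shows that an identity can alter these words only by interchanging the adjacent $x,y$. Hence $\mathbf V$ lies in $\mathbf D$ or its dual.

Otherwise $xhx\approx x^ahx^b$ holds with $a+b\ge2$ and $(a,b)\ne(1,1)$. If $a+b=2$, the same conclusion follows. If $a+b>2$, then $x^2\approx x^{[2]}$ holds, and by duality one may assume $b\ge2$. So $\mathbf V\subseteq\mathbf A_n$. Four observations are needed.

**(a)** *If (2.4) holds, then some $\delta_k$ holds.*

Let $\mathcal D_k$ consist of the words whose first occurrences are $x_0,\dots,x_k$ in this order, in which $x_k$ is simple and each $x_{i-1}$ is activated in the stretch of $x_i$. By Lemma 2.13(i), there is a least $k\ge1$ for which some identity $u\approx v$ of $\mathbf V$ has $u\in\mathcal D_k$ and $v\notin\mathcal D_k$. Deleting $x_0$ leaves the pattern $\mathcal D_{k-1}$ on both sides.

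One can arrange that $x_0$ occurs before $x_1$ exactly once on one side and at least twice on the other. If $v$ has no such occurrence, multiply on the left by $x_0$. If it has exactly one, then $k\ge2$ and $x_0$ is inactive before $x_2$ in $v$; delete $x_1$ and renumber, which reduces $k$ by one.

Now $x_1\mapsto x_0^\omega x_1$ fixes one side, hence both. In the resulting identity for the side with one early $x_0$, substitute $h_ix_ix_{i-1}^\omega$ for $x_i$, $i\ge1$. Choosing $h_i$ to cancel the image of the preceding stretch, with $h_1=1$, and cancelling the last stretch gives $\delta_k$.

**(b)** *Suppose that $\mathbf V$ contains $\mathbf Q$, satisfies (2.2), and has neither $\mathcal M_i$ stable. Then (2.5) holds. The same is true if $\mathbf V$ contains $\mathbf F_1$ and neither $\mathcal M_i\cap xt\{x,y\}^*$ is stable.*

For words over $\{x,y\}$, write $A\sim B$ if $xtA\approx xtB$ holds. This is a congruence preserved by substitutions for $y$, and $x\sim x^{[1]}$. Take identities leaving the two sets. Substitute $y^\omega$ for $y$ and, under the first hypothesis, $x^\omega$ for $x$. With $G=y^\omega x^\omega$, multiplication yields relations
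$$G\sim Gx^aGS,\qquad GA\sim xB$$
for some words $S,A,B$.

Iterating the first relation gives $G\sim(Gx^a)^\omega G$. By Lemma 2.4(i), $G$ is therefore a right multiple of $GA$ modulo $\sim$. The second relation now gives $G\sim x^\omega G$, and hence $G\sim G^\omega$.

The word $R=y^{[1]}G^\omega$ is regular, and $R\sim y^{[1]}x^\omega$. Substituting $R$ for $y$ in $G\sim x^\omega G$ and multiplying by $R$ gives $R\sim x^\omega R$. This is (2.5).

**(c)** *If $\mathbf Q\subseteq\mathbf V$, then for some $m\ge2$ it satisfies an identity $Axc\approx Byc'$, where $Ax$ and $By$ have content $\{x,y\}$ and $c,c'\in\mathcal C_m$.*

Let $\mathcal K_m$ be the set of all such words $Axc$. The variety $\langle\mathcal K_m\rangle$ is aperiodic and violates $\alpha(m)$. It satisfies $\alpha(m+1)$, since an application that changes the variable before $t_1$ would need $m+1$ runs after $t_1$. As $\mathbf V^{\rm ap}$ is small, some $\mathcal K_m$ is not stable.

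In $\mathbf O_n$ or $\mathbf M_n$, this identity gives $\alpha(m)$ on substituting $\omega$-powers and multiplying by $e$.

**(d)** *Suppose that $\mathbf V$ contains $\mathbf Q$, satisfies (2.2), and $xx^+yy^+$ is not stable. Then $\mathbf V\subseteq\mathbf M_n$.*

Instability gives $x^\omega y^\omega\approx(x^\omega y^\omega)^k$ with $k\ge2$. So products of regular words are regular, by Lemma 2.4(i).

Let $E,F,F'$ be idempotent words with the same content. In (c), substitute $F,F',tE$ for $x,y,t_1$, and delete the other $t_i$. The right side is unchanged by $t\mapsto F't$. Cancelling on the left side by Lemma 2.4(i) gives the first of the following identities; the second is dual:
$$FtE\approx FF'tE,\qquad EtF\approx EtF'F.\tag{2.10}$$

Let $G,G'$ be the sides of the second identity in (2.7). Taking $E=F=(z^\omega x^{[1]})^\omega$, $F'=Fz^\omega$, and $t=y^{[1]}$ gives $GF\approx G'F$. Thus $G,G'$ are $\mathcal R$-related, and dually they are $\mathcal L$-related. They lie in one subgroup, whose identity element will now be denoted by $E$.

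The second identity in (2.10), with $F=(BE)^\omega$ and $F'=E$, gives $EABE\approx EAEBE$ for words $A,B$ over $\{x,y,z\}$. As $Ez^\omega E\approx E$, it follows that $G\approx EGE\approx EG'E\approx G'$. This proves (d).

If (2.4) holds, then (a) gives (ii). Otherwise $\overleftarrow{\mathbf E}\subseteq\mathbf V$, and there are two cases.

**Case 1: (2.2) fails.** Then $\mathbf F_1\subseteq\mathbf V$, so (2.5) holds by Lemma 2.13(ii) and (b). Also, some identity leaves $xhyx^+ty^+$. Stability of $xtx^*$ and $x^*t$ forces its other side into $xhx^+yx^*ty^+$. That side is fixed by $h\mapsto hx^\omega$, and (2.6) follows. Now Lemma 2.3 and (c) give (i) or (iii).

**Case 2: (2.2) holds.** If $\mathbf Q\nsubseteq\mathbf V$, then (2.3) holds and gives (i). Otherwise either (d) applies or, by Lemma 2.13(iii), (b) applies to $\mathbf V$ or its dual. Since (2.2) and (2.5) imply (2.6), observation (c) gives (iv) or (iii). ∎

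## 3. Non-finitely generated almost Cross varieties

Throughout Sections 3–5, $p,q$ are primes and $d$ is a squarefree positive integer. The product of the primes dividing $a$ is denoted by $\operatorname{rad}a$.

### 3.1. Four families of sets of words

For $m\ge2$ and nonnegative exponents $a,b,c$, define
$$\begin{aligned}
\mathcal G(d,m)&=\{z^axz^byz^c\mid\gcd(b,d)=1\}\,\mathcal C_m,\\
\mathcal H(d,m)&=\{x,z\}^*\,\{xz^by\mid\gcd(b,d)=1\}\,\{y,z\}^*\,\mathcal C_m,\\
\mathcal E(p)&=\{x,y\}^*x(y^p)^*\,\mathcal C_2,\\
\mathcal N(p)&=(y^p)^*xy^*\,\mathcal C_2.
\end{aligned}$$
The part of such a word before $t_1$ is its *head*, and the rest is its *tail*.

**Lemma 3.1.** *Let $n\ge2$ be a multiple of the parameter $d$ or $p$, and let $\gcd(b,d)>1$. The varieties generated by these sets lie in $\mathbf O_n$ and satisfy the identities below.*

| Set | Identities |
|---|---|
| $\mathcal G(d,m)$ | $\alpha(0),\ \beta(z,0),\ \rho(1,0),\ \gamma(z,m+1),\ \gamma(z^b,3)$ |
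| $\mathcal N(p)$ | $\alpha(0),\ \beta(z,0),\ \rho(1,0),\ \gamma(z,4),\ \nu(p,2)$ |
| $\mathcal H(d,m)$ | $(2.2),\ \alpha(2),\ \rho(1,2),\ \beta(z,m+1),\ \beta(z^b,2)$ |
| $\mathcal E(p)$ | $(2.2),\ \alpha(2),\ \beta(z,0)$ |

*The entries involving $b$ are omitted if $d=1$. The varieties $\mathbf Q$ and $\mathbf F_1$ lie in $\mathbf O_n$ and satisfy all these identities, except that $\mathbf F_1$ violates (2.2).*

*Proof.* The last sentence is checked directly. Each identity replaces a factor in non-simple variables by one with the same content and total counts. So only applications that alter the head need to be considered. Let $\varphi$ be the substitution involved.

The identities defining $\mathbf O_n$ preserve the order of first and last occurrences in the head, the counts at them, and the variables occurring once. They therefore preserve all four sets.

In the first two sets, only one variable can be repeated in the head. This gives $\alpha(0)$, $\beta(z,0)$, and $\rho(1,0)$. The identity $\nu(p,2)$ changes counts only by multiples of $p$.

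Consider $\gamma(Z,k)$ with $k\ge3$. Membership in $\mathcal G(d,m)$ can change only if $\varphi(x),\varphi(y)$ are both nonempty and one contains $x$ or $y$. Then both recur in the tail, so
$$\{\varphi(x),\varphi(y)\}=\{x,y\},\qquad k\le m,\qquad\gcd(|\varphi(Z)|,d)=1.\tag{3.1}$$
This proves the first row. For $\mathcal N(p)$, one of the two images would contain $x$ and the other would be a nonempty power of $y$. The context $c_4$ would then put a $y$ between two $x$'s of the tail, which is impossible.

In the last two sets, replacing a factor $C$ by $C^{[1]}$, or doubling a factor with zero total counts, preserves the number of counted variables after the last $x$, modulo $n$. Membership in $\mathcal H(d,m)$ can change only if the factor contains both $x$ and $y$. Such a factor cannot recur, which gives (2.2). In $\beta(Z,k)$ with $k\ge2$, such a factor forces $\varphi(Z)\in z^*$, $\varphi(x)\in x^+$, and $\varphi(y)\in y^+$. It also forces the last two conditions of (3.1).

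Finally, $\alpha(2)$ and $\rho(1,2)$ can affect membership only through the count after the last $x$ of the head. For $\alpha(2)$, both images would contain $x$ and recur in the tail. They would then be powers of $x$, so nothing changes. For $\rho(1,2)$ and $\mathcal H(d,m)$, the image $\varphi(x)$ would recur in the tail and be followed by $\varphi(y)\in z^+$, which is impossible. ∎

**Lemma 3.2.** *Let $\mathbf Q\subseteq\mathbf V\subseteq\mathbf O_n$, and put $g=\gcd(r_1,\ell)$.*

(i) *If $p\mid r_2$, then $\mathcal E(p)$ is stable. This also holds with $\mathbf M_n$ in place of $\mathbf O_n$.*

(ii) *If $\gcd(b,g)=1$, then $\beta(z^b,m)$ implies $\beta(z,m)$ in $\mathbf V$. If $\mathcal H(\operatorname{rad}g,m)$ is not stable, then $\beta(z,m)$ holds.*

*Suppose further that $\mathbf F_1\subseteq\mathbf V$.*

(iii) *If $p\mid s_2$, then $\mathcal N(p)$ is stable.*

(iv) *If $\gcd(b,s_1)=1$, then $\gamma(z^b,m)$ implies $\gamma(z,m)$ in $\mathbf V$. If $\mathcal G(\operatorname{rad}s_1,m)$ is not stable, then $\gamma(z,m)$ holds.*

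*Proof.* Parts (i) and (iii) follow from Corollary 2.9 after left multiplication by $y^\omega$.

(ii) Substituting a power of $z$ makes $b\equiv1\pmod g$. Multiples of $r_1$ can cross the closing of $x$, and multiples of $\ell$ can cross the opening of $y$. This proves the first assertion.

Now take an identity leaving the set. Substitute $x^\omega,y^\omega$ for $x,y$, and enclose the heads between $z^\omega x^\omega$ and $y^\omega z^\omega$. By Corollary 2.9, the other side could not leave the set while all its $x$'s in the head precede its $y$'s. So the closing of $x$ and the opening of $y$ are reversed. The differences in the counts of $z$ at these markers can be removed as above. Lemma 2.6 then gives $\beta(z^{[b]},m)$ with $\gcd(b,g)=1$.

(iv) Argue in the same way, enclosing the heads between copies of $z^\omega$. Both $x$ and $y$ remain isolated, and multiples of $s_1$ can cross either of them. ∎

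### 3.2. The varieties $\mathbf X_1$ and $\mathbf X_2$

Define
$$\mathbf X_1(d)=\mathbf Q\vee\mathbf F_1\vee\bigvee_{m\ge2}\langle\mathcal G(d,m)\rangle,\qquad\mathbf X_2(d)=\mathbf Q\vee\bigvee_{m\ge2}\langle\mathcal H(d,m)\rangle.$$

**Proposition 3.3.** *The varieties $\mathbf X_1(d)$ and $\mathbf X_2(d)$ are non-finitely generated. They are aperiodic if $d=1$, and almost Cross if $d>1$.*

*Proof.* Every finite subjoin of $\mathbf X_1(d)$ satisfies some $\gamma(z,m)$ with $m$ finite, whereas $\langle\mathcal G(d,m)\rangle$ violates $\gamma(z,m)$. Since $\mathbf X_1(d)$ is locally finite, each of its finite members belongs to a finite subjoin. So it is non-finitely generated. The same argument with $\beta$ applies to $\mathbf X_2(d)$. Aperiodicity for $d=1$ is clear.

Let $n=d>1$, and let $\mathbf V$ be a proper subvariety of $\mathbf X_1(d)$. By Lemma 3.1 and (2.8), it satisfies $\alpha(0)$, $\beta(z,0)$, $\rho(1,0)$, and $\nu(1,2)$. If it excludes $\mathbf Q$ or $\mathbf F_1$, then it is Cross by Lemma 2.3 and Proposition 2.10.

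Otherwise some $\mathcal G(d,m)$ is not stable. If $s_1=d$, then $\gamma(z,m)$ holds by Lemma 3.2(iv). If $s_1\ne d$, then $b=d/s_1$ is coprime to $s_1$ but not to $d$. So $\gamma(z^b,3)$ holds and gives $\gamma(z,3)$. In both cases Proposition 2.10 applies.

The proof for $\mathbf X_2(d)$ is the same, using (2.2), $\beta$, and $g$. ∎

## 4. Finitely generated almost Cross varieties

Each variety in this section is generated by finitely many syntactic monoids of rational sets, and so is finitely generated.

### 4.1. Erasing a variable from a deduction

**Lemma 4.1.** *Let $xy$ be an isoterm for $\mathbf V$, and let $u\approx v$ be directly deducible from an identity of $\mathbf V$ in fewer than $k$ variables. Fix corresponding main blocks of $u,v$. Suppose that, for distinct variables $z_1,\dots,z_k$, the word $u$ has factors $l_jz_j^{b_j}l_j'$ outside its main block. Here $b_j\ge1$, and the variables $l_j,l_j'\ne z_j$ occur in neither main block.*

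*Then, for some $j$, the variety $\mathbf V$ satisfies an identity obtained from $u\approx v$ by erasing the displayed power of $z_j$ and possibly other occurrences of $z_j$ outside the main blocks.*

*Proof.* Write $u=A\varphi(u')B$ and $v=A\varphi(v')B$. Choose $j$ so that no variable is mapped to a nonempty power of $z_j$. Whenever $A$, $B$, or the image of a variable meets the displayed power, it contains the adjacent $l_j$ or $l_j'$. Erase these parts of the power from $A$, $B$, and the images. Every run erased from $u$ or $v$ directly follows $l_j$ or directly precedes $l_j'$, so it lies outside the main block. ∎

Put $Z=z_1\cdots z_k$ and $P=z_1t_1'\cdots z_kt_k'$. In each application, an identity $\eta_k$ of the variety changes a specified feature of its main block. If the variety had a basis in fewer than $k$ variables, a deduction of $\eta_k$ from left to right would have a first step $u\approx v$ that changes this feature. Lemma 4.1 is applied to that step to obtain a contradiction.

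### 4.2. The varieties $\mathbf X_3$ and $\mathbf X_4$

Define
$$\mathbf X_3(p)=\mathbf Q\vee\langle\mathcal E(p)\rangle,\qquad\mathbf X_4(d,p)=\mathbf Q\vee\mathbf F_1\vee\langle\mathcal G(d,4)\rangle\vee\langle\mathcal N(p)\rangle\quad(p\mid d).$$

**Proposition 4.2.** *The variety $\mathbf X_3(p)$ is non-finitely based and almost Cross.*

*Proof.* Take $n=p$. A proper subvariety containing $\mathbf Q$ has $r_2=1$ by Lemma 3.2(i). So all proper subvarieties are Cross by Lemma 3.1 and Proposition 2.10. The variety itself has $r_1=r_2=p$. Let $\eta_k$ be
$$Z^\omega x^\omega Z^{[1]}y^\omega Z^\omega\,hxtPy\approx Z^{[1]}y^\omega Z^{[-1]}x^\omega Z^{[1]}\,hxtPy.$$
This holds in $\mathbf Q$. It could change membership in $\mathcal E(p)$ only if $\varphi(Z)$ omitted $x$, while $\varphi(x)$ and $\varphi(y)$ both contained $x$ and recurred in the tail. Then these two images would be powers of $x$ and $\varphi(Z)$ would be empty, so nothing changes. Thus $\eta_k$ holds.

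By Corollary 2.9, throughout a deduction the number of occurrences of $z_j$ in the first block is $1$ modulo $p$ after the last $x$, and $0$ modulo $p$ after the last $y$. Take the first step that reverses these two last occurrences. Erase the later block of some $z_j$ by Lemma 4.1, and identify $y$ with $x$. The number of occurrences of $z_j$ after the last $x$ of the first block now changes from $0$ to $1$ modulo $p$. This contradicts $r_1=p$. ∎

**Proposition 4.3.** *The variety $\mathbf X_4(d,p)$ is non-finitely based and almost Cross.*

*Proof.* Take $n=d$. The variety satisfies $\alpha(0)$, $\beta(z,0)$, $\rho(1,0)$, $\gamma(z,5)$, and $\nu(p,2)$. It also satisfies $\gamma(z^b,4)$ when $\gcd(b,d)>1$.

Consider a proper subvariety containing $\mathbf Q\vee\mathbf F_1$. If $\mathcal N(p)$ is not stable for it, then $s_2=1$. If $\mathcal G(d,4)$ is not stable, then $\gamma(z,4)$ holds, as in Proposition 3.3. So all proper subvarieties are Cross.

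The variety itself violates $\nu(1,2)$ and $\gamma(z,4)$, so $s_2=p$ and $s_1=d$. Let $\eta_k$ be $\gamma(z_0^pZ,4)$, multiplied on the right by $tP$. In an application satisfying (3.1), each $\varphi(z_j)$ with $j\ge1$ is a power of $z$ lying in the tail, and so is empty. This contradicts the last condition of (3.1). Thus $\eta_k$ holds.

Take the first step that reverses $x,y$ in the first block. By Corollary 2.9, the factor of $u$ between them contains $p$ copies of $z_0$ modulo $d$, and one copy of each other $z_j$ modulo $p$. Erase the later block of some $z_j$. Substitute $z_0\mapsto z$ and $z_j\mapsto z^{d/p}$, and delete the remaining variables of $tP$. The number of $z$'s between $x$ and $y$ is now coprime to $d$. The resulting identity leaves $\mathcal G(d,4)$, a contradiction. ∎

### 4.3. The varieties $\mathbf X_5,\dots,\mathbf X_9$

For $1\le i\le6$, let $\mathcal T_i$ consist of the words in the variables of $U_izH_i$ other than $t$ that satisfy the following condition:

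- for $i=1,5$, the variable $w$ does not occur;
- for $i=2$, the variable $s$ occurs exactly once, and $w$ occurs, but only after $s$;
- for $i=3,4,6$, the variable $h$ occurs at least twice, and $w$ occurs, but only after the first $h$.

Define
$$\begin{aligned}
\mathcal L_i(p)&=U_i(z^p)^*x\,\mathcal T_i&&(1\le i\le4),\\
\mathcal L_i(d)&=U_iz^*x\,\{A\in\{x,z\}^*\mid\gcd(|A|_z,d)=1\}\,y\,\mathcal T_i&&(i=5,6),
\end{aligned}$$
where $|A|_z$ is the number of occurrences of $z$ in $A$. Put
$$\begin{aligned}
\mathbf X_5(p)&=\langle\mathcal L_3(p)\rangle,\\
\mathbf X_6(p,q)&=\langle\mathcal L_4(p)\rangle\vee\langle\mathcal L_1(q)\rangle,\\
\mathbf X_7(d)&=\langle\mathcal L_6(d)\rangle&&(d>1),\\
\mathbf X_8(d,p)&=\langle\mathcal L_5(d)\rangle\vee\langle\mathcal L_1(p)\rangle&&(p\mid d),\\
\mathbf X_9(d,p)&=\langle\mathcal L_5(d)\rangle\vee\langle\mathcal L_2(p)\rangle&&(p\mid d).
\end{aligned}$$

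**Lemma 4.4.** *If $n\ge2$ is a multiple of the parameter, then $\langle\mathcal L_i\rangle\subseteq\mathbf R_n\{\delta_2\}$. It satisfies the following identities, where $\gcd(b,d)>1$.*

| $i$ | Identities |
|---|---|
| 1 | $\pi_1(p),\ \pi_2,\ \pi_3,\ \pi_5$ |
| 2 | $\pi_1,\ \pi_2(p),\ \pi_4,\ \pi_5$ |
| 3 | $\pi_2,\ \pi_3(p),\ \pi_5$ |
| 4 | $\pi_1,\ \pi_4(p),\ \pi_5$ |
| 5 | $\pi_1,\ \pi_2,\ \pi_5(b),\ \pi_6$ |
| 6 | $\pi_1,\ \pi_2,\ \pi_5(b)$ |

*Proof.* Membership depends only on the markers and counts of Section 2.5, so the identities of $\mathbf R_n$ hold. An application of $\delta_2$ moves only activations that lie in the same block as the corresponding first occurrence. These belong to $z$ or $h$, and their positions do not affect membership.

An application of $\pi_j(b)$ permutes activations only within a stretch. So it can affect membership only through the counts of $z$ at $\bar x,\bar y$ or the order of these two activations. The claims about $\pi_i(p)$ are now clear.

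Let $j\le4$. The order of activations is unchanged. The count of $z$ at $\bar a$, where $a\in\{x,y\}$, can change only if $\varphi(z)$ contains $z$ and $\bar a$ lies in $\varphi(x)^\omega$. In that case the first $a$ lies in the copy of $\varphi(x)$ within $\varphi(U_j)$. This imposes the following conditions.

- For $j=1$, an occurrence of $z$ precedes the first $a$.
- For $j=3$, such an occurrence lies in the same block as the first $a$.
- For $j=2,4$, an occurrence of $z$ follows the first $a$ in its block.

These conditions give all entries with $j\le4$, except for $\pi_4$ and $\mathcal L_2$. In that case $\varphi(xwz)$ would contain $w$. Then $w$ would be activated in the block of $\bar x$, hence before $s$, which is impossible.

The identity $\pi_5(b)$ preserves the counts at activations, so it preserves $\mathcal L_1,\dots,\mathcal L_4$. It reverses $\bar x,\bar y$ only if $\varphi(x),\varphi(y)$ are factors of $xwy$ containing $x,y$, respectively. The count between these activations is then $b|\varphi(z)|_z$, which is not coprime to $d$. Finally, $\pi_6$ cannot reverse them in $\mathcal L_5$, because $\varphi(xwy)$ cannot contain the simple variable $w$. ∎

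For $\mathbf V\subseteq\mathbf R_n$ and $0\le i\le4$, let $\mu_i$ be the least positive $b$ for which $\pi_i(b)$ holds. The valid $b$ form a subgroup of $\mathbb Z$, and $\mu_i\mid\mu_0\mid n$.

**Lemma 4.5.** *Let $\mathbf V\subseteq\mathbf R_n$.*

(i) *If (2.5) holds, then every $\pi_i$ holds. Otherwise identities of $\mathbf V$ preserve simple variables, the order of first occurrences, and the blocks of activations. If the first $x$ precedes a simple variable that precedes the first $z$, they also preserve whether $\bar x$ precedes the first $z$, and the count of $z$ at $\bar x$ modulo $\mu_0$.*

(ii) *For $1\le i\le4$, if $p\mid\mu_i$, then $\mathcal L_i(p)$ is stable.*

(iii) *For $i=5,6$, if $\gcd(b,\mu_0)=1$, then $\pi_i(b)$ implies $\pi_i$ in $\mathbf V$. If $\mathcal L_i(\operatorname{rad}\mu_0)$ is not stable, then $\pi_i$ holds.*

*Proof.* (i) The identity (2.5) activates $x$, and $y$ if present, directly after $U_i$. This gives $\pi_i$.

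Suppose that (2.5) fails. Then $\mathbf V$ is not completely regular and violates (2.2), so it preserves simple variables and blocks of activations. It preserves the order of first occurrences, since otherwise regular words would commute.

An identity $xtzA\approx xtxB$ gives $xtzA\approx xtx^\omega zA$. Substituting $y^{[1]}x^\omega$ for $z$ and cancelling then gives (2.5), so no such identity holds. Finally, $xtz^axA\approx xtz^{a'}xB$ gives $\pi_0(a-a')$.

(ii) By (i), assume that (2.5) fails. Take an identity with one side in $\mathcal L_i$, for any $1\le i\le6$. By (i), the other side has the same form, apart from counts and the order of $\bar x,\bar y$.

Substitute $tz^\omega$ for $t$, and $H_i$ for $s$ or $h$. The identity becomes
$$U_iDH_iA\approx U_iD'H_iA',$$
where $D,D'$ are words in $x,y,z$, and $A,A'$ consist of active variables. Suppose that the counts of a variable $a$ in $D,D'$ differ by $c$. Retaining only $a$ and $s$ or $h$ before making the substitution gives $a^{[c]}H_i\approx a^\omega H_ia^{[c]}$. These identities and Lemma 2.2 equalize the total counts of $D,D'$ without changing counts at their activations. They also allow $A,A'$ to be cancelled. Thus
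$$U_iDH_i\approx U_iD'H_i.\tag{4.1}$$
Common trailing powers of active variables can be cancelled by substitution for $s$ or $h$, or by right multiplication. For $i\le4$, (4.1) therefore gives $\pi_i(b)$, where $b$ is the change in the count of $z$ at $\bar x$. This proves (ii).

(iii) For the first assertion, substitute a power of $z$ and apply $\pi_0(\mu_0)$. For the second, (i) shows that an identity leaving the set must reverse $\bar x,\bar y$.

Delete $z$ from (4.1) and substitute $tx^\omega$ for $t$. The resulting identity moves across $\bar y$ the power of $x$ that lies between $\bar x$ and $\bar y$ in $D$. Similarly, the power of $y$ can be removed from between the activations in $D'$. The counts of $z$ can be equalized by $\pi_0(\mu_0)$. What remains is $\pi_i(b)$ with $\gcd(b,\mu_0)=1$. ∎

**Proposition 4.6.** *The varieties $\mathbf X_5,\dots,\mathbf X_9$ are non-finitely based and almost Cross.*

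*Proof.* Let $n$ be the least common multiple of the parameters. For a proper subvariety, one of the generating sets $\mathcal L_i$ is not stable, and then $\pi_i$ holds. For $i\le4$, this follows from Lemmas 4.4 and 4.5(ii). For $i=5,6$, apply Lemma 4.5(iii), directly if $\mu_0=d$ and with $b=d/\mu_0$ otherwise. By Lemma 4.4, one of the conditions of Proposition 2.12 now holds. So all proper subvarieties are Cross.

The varieties themselves violate (2.5). The same argument shows that $\mu_0=d$ for $\mathbf X_7,\mathbf X_8,\mathbf X_9$. It remains to apply Lemma 4.1. The main block is that of $\bar x$, and Lemma 4.5(i) keeps all preceding blocks unchanged throughout a deduction.

**Case 1: $\mathbf X_5$ and $\mathbf X_6$.** Let $i=3$ or $4$, respectively. Obtain $\eta_k$ from $\pi_i$ by substituting $t\mapsto tP$ and $h\mapsto xZ$. For $i=4$, this holds in $\langle\mathcal L_1(q)\rangle$.

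Suppose that an application changes membership in $\mathcal L_i(p)$. By the proof of Lemma 4.4, the images of $x,w,z$ cover the first block, and $\bar x$ lies in the altered factor. So $w$ is activated by the end of the image of the identity. But from $\bar x$ to that point there are no first occurrences. This contradicts the position of $h$. Thus $\eta_k$ holds.

Throughout a deduction, the count of $z_j$ at $\bar w$ is $2$ modulo $\mu_0>1$, so $\bar z_j$ precedes $\bar w$. Both varieties also have $\mu_1>1$. By Lemma 4.5(ii), the count of $x$ at $\bar z_j$ remains $2$ modulo some prime, so $\bar x$ precedes $\bar z_j$.

Take the first step that changes the count of $z$ at $\bar x$ modulo $p$. Erase the first occurrence of some $z_j$, substitute $h^2$ for $z_j$, and delete the other variables of $P$. After multiplying $t$ by a power of $z$, the resulting identity leaves $\mathcal L_i(p)$, a contradiction.

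**Case 2: $\mathbf X_7$.** Obtain $\eta_k$ from $\pi_6$ by substituting $t\mapsto tP$ and $h\mapsto zZz$. It holds for the same reason as in Case 1: an application reversing $\bar x,\bar y$ would activate $w$ with no intervening first occurrence.

Since $\pi_5$ fails, $\mathcal L_5(d)$ is stable by Lemma 4.5(iii). Counts of $z$ at the activations concerned are preserved modulo $d$. They differ by $1$ between $\bar y$ and $\bar z_j$, and between $\bar z_j$ and $\bar w$. Stability of $\mathcal L_5(d)$ therefore preserves the order $\bar y,\bar z_j,\bar w$.

Take the first step that reverses $\bar x,\bar y$. Erasing and substituting as in Case 1 gives an identity leaving $\mathcal L_6(d)$.

**Case 3: $\mathbf X_8$ and $\mathbf X_9$.** Substitute $z_0^pZ$ for $z$ in $\pi_5$. For $\mathbf X_8$, obtain $\eta_k$ by multiplying on the left by $sP$. For $\mathbf X_9$, instead substitute
$$t\mapsto w_0z_1w_1\cdots z_kw_kt$$
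and multiply on the right by $sw_0\cdots w_k$.

These identities hold in $\langle\mathcal L_1(p)\rangle$ and $\langle\mathcal L_2(p)\rangle$. An application reversing $\bar x,\bar y$ in $\mathcal L_5(d)$ must map $Z$ to the empty word. Indeed, each $\varphi(z_j)$ occurs before the first $x$, or after the first $y$ in its block, respectively. The count between the activations is then divisible by $p$. Hence $\eta_k$ holds.

Throughout a deduction, the counts of $z_0$ at $\bar x,\bar y$ are preserved modulo $d$. Those of each other $z_j$ are preserved modulo $p$. For $\mathbf X_8$, this follows from stability of $\mathcal L_1(p)$. For $\mathbf X_9$, it follows from Lemma 4.5(i) at $\bar x$ and from stability of $\mathcal L_2(p)$ at $\bar y$.

Take the first step that reverses $\bar x,\bar y$, and erase the first occurrence of some $z_j$. Retain $x,w,y,t$, substitute $z_0\mapsto z$ and $z_j\mapsto z^{d/p}$, and delete all other variables. The resulting identity leaves $\mathcal L_5(d)$, a contradiction. ∎

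## 5. Characterization of Cross varieties

**Theorem 5.1.** *Let $\mathbf V$ be a variety of monoids with abelian subgroups that is not completely regular. Then $\mathbf V$ is Cross if and only if it excludes all of the following almost Cross varieties:*

(i) *$\mathbf{Com}$;*

(ii) *the 22 almost Cross varieties of aperiodic monoids listed in [3, Theorem 4.1];*

(iii) *the varieties*
$$\mathbf X_1(d),\ \mathbf X_2(d),\ \mathbf X_3(p),\ \mathbf X_4(d,p),\ \mathbf X_5(p),\ \mathbf X_6(p,q),\ \mathbf X_7(d),\ \mathbf X_8(d,p),\ \mathbf X_9(d,p)$$
*and their duals, where $p,q$ are primes, $d>1$ is squarefree, and $p\mid d$ whenever both occur.*

*Consequently, these varieties, with the variety of all idempotent monoids omitted from (ii), are precisely the almost Cross varieties of monoids with abelian subgroups that are not completely regular.*

*Proof.* The listed varieties are almost Cross by [9], [3], and Sections 3 and 4. So no Cross variety contains one of them.

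Conversely, suppose that $\mathbf V$ excludes them all. By (i), it satisfies $x^{2n}\approx x^n$ for some $n\ge2$. By Gusev's theorem [3, Theorem 4.1], an aperiodic variety that excludes (ii) is Cross. Hence $\mathbf V^{\rm ap}$ is Cross, and Proposition 2.14 applies. The list is closed under duality, so one may assume that $\mathbf V$ itself satisfies one of the four alternatives. In the first, it is Cross by Proposition 2.5 or 2.10(i). Three cases remain.

**Case 1: $\mathbf Q\subseteq\mathbf V\subseteq\mathbf M_n$.** Since every $\mathbf X_3(p)$ and its dual are excluded, Lemma 3.2(i) gives $\rho(1,2)$ and its dual. Hence $\mathbf V$ is Cross by Proposition 2.10(ii).

**Case 2: $\mathbf Q\subseteq\mathbf V\subseteq\mathbf O_n$.** Again $\rho(1,2)$ holds. The aperiodic varieties $\mathbf X_1(1)$ and $\mathbf X_2(1)$ are not Cross, so they are also excluded. Excluding $\mathbf X_2(\operatorname{rad}g)$ gives some $\beta(z,m)$, by Lemma 3.2(ii). If (2.2) holds, Proposition 2.10(iii) applies.

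Otherwise $\mathbf F_1\subseteq\mathbf V$. Put $d=\operatorname{rad}s_1$. Excluding $\mathbf X_1(d)$ gives some $\gamma(z,m)$. If $s_2=1$, then $\nu(1,2)$ also holds. If a prime $p$ divides $s_2$, then $p\mid d$ and $\mathcal N(p)$ is stable. As $\mathbf X_4(d,p)$ is excluded, $\mathcal G(d,4)$ is not stable, so $\gamma(z,4)$ holds. In either case, Proposition 2.10(iii) applies.

**Case 3: $\mathbf V\subseteq\mathbf R_n\{\delta_k\}$.** Put $d=\operatorname{rad}\mu_0$. The set $\mathcal L_6(d)$ is not stable. This follows from the exclusion of $\mathbf X_7(d)$ if $d>1$, and from Lemma 2.13(i) if $d=1$. Hence $\pi_6$ holds by Lemma 4.5. Excluding every $\mathbf X_5(p)$ gives $\pi_3$.

If $\pi_5$ holds, then excluding every $\mathbf X_6(p,q)$ gives $\pi_1$ or $\pi_4$. So Proposition 2.12(a) or (b) applies. If $\pi_5$ fails, then $\mathcal L_5(d)$ is stable. Excluding $\mathbf X_8(d,p)$ and $\mathbf X_9(d,p)$ for all $p\mid d$ gives $\mu_1=\mu_2=1$, and Proposition 2.12(c) applies.

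Thus $\mathbf V$ is Cross. For the last assertion, the varieties in (iii) have abelian subgroups, since up to duality they lie in some $\mathbf A_n$. They are not completely regular, since their generating sets require certain variables to be simple. ∎

**Corollary 5.2.** *There are infinitely many finitely generated limit varieties of monoids with abelian subgroups.*

*Proof.* Every variety in Section 4 is a finitely generated limit variety. The variety $\mathbf X_3(p)$ satisfies $x^{2p}\approx x^p$ and is not aperiodic, so distinct primes give distinct varieties. ∎

**Remark 5.3.** A completely regular aperiodic monoid is idempotent, and every proper variety of idempotent monoids is Cross [3, Section 2.2]. So the restriction in Theorem 5.1 leaves no aperiodic case open. Completely regular varieties with nontrivial abelian subgroups are not classified here, and neither are varieties containing nonabelian groups.
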